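\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ost}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cb}{\bar{c}}
\newcommand{\case}[1]{\medskip\noindent$\bullet$\ \textbf{#1}}
\renewcommand{\arraystretch}{1.2}

\title{Thom polynomials in $\A$-classification from a single slice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive by hand the Thom polynomials of the $\A$-types of map-germs $\C^2\to\C^2$, $\C^2\to\C^3$ and $\C^3\to\C^3$ that Sasajima and Ohmoto treated by interpolation. The polynomials are read off from the weights of a few equations in one affine slice of the jet space, and no linear system is solved. Two entries of their tables, Goose and Gulls, turn out to be incorrect, and we correct them.
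\end{abstract}

\maketitle

\section{Introduction}

This note is about the characteristic classes dual to loci of unstable singularities in families of holomorphic maps. Two germs $(\C^m,0)\to(\C^n,0)$ have the same \emph{$\A$-type} if they differ by coordinate changes in the source and the target. The \emph{Thom polynomial} $Tp_\A(\eta)$ of a type $\eta$ is the equivariant class of its orbit closure. It is a polynomial in the Chern classes $c_i$ of the source and $c'_j$ of the target, and it gives the class of the $\eta$-locus in any generic family of germs \cite{HK,SO}. We write
$$1+\cb_1+\cb_2+\cdots=(1+c'_1+c'_2+\cdots)/(1+c_1+c_2+\cdots).$$

The main theorem of Sasajima and Ohmoto \cite[Theorem 2.6]{SO} (see also \cite{Ohmoto}) lists these polynomials up to codimension $4$ for $(m,n)=(2,2),(3,3)$, and up to codimension $5$ for $(m,n)=(2,3)$. Their proof, the only one we know of, uses the restriction method of Rim\'anyi \cite{Rimanyi}. For each type one solves a linear system, with up to $25$ unknowns, assembled from a versal unfolding and from the symmetries of all types of smaller or equal codimension. The system for $B_1$ is displayed in \cite{SO}, and the others are omitted.

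Our purpose is to give a direct proof. We restrict all the polynomials to the same affine space, that of germs $(x,a(x,y))$ with $y\in\C$. As an example, take $B_1:(x,y^2,y^3+x^2y)$. Among the germs $(x,\sum a_{ij}x^iy^j)$ with $a_{ij}\in\C^2$, its closure is given by
$$a_{01}=0,\qquad \det(a_{11},a_{02})=0.$$
If $-t$ is the weight of $y$, the product of the weights of these equations is $\cb_2(\cb_1-c_1+t)$, and $\cb_2t=\cb_3$. The restriction loses no information in degree $\le5$, so
$$Tp_\A(B_1)=(\cb_1-c_1)\cb_2+\cb_3 .$$
The equations of the other types come from the local algebra, the ramification ideal, and the double and triple point spaces. For $m=n$ the restriction loses one coefficient in degree $4$, and one numerical evaluation recovers it.

This determines the Thom polynomial of every type considered in \cite{SO} (Theorem \ref{main}). Eighteen of the twenty polynomials tabulated there are confirmed. \emph{The other two, Goose and Gulls, are false as printed}, and for these we prove corrected formulae. The correction changes the number of cusps of Gauss on a surface with crosscaps, and the new number agrees with a formula of Cayley (\S\ref{count}).

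The ingredients are known. Products of weights for Morin singularities of corank one maps go back to Porteous \cite{Porteous} and were exploited by Kazarian (see \cite{CST}). Vanishing at quasi-homogeneous germs is Rim\'anyi's idea \cite{Rimanyi}, and divisibility by resultants is used for Thom polynomials by Pragacz \cite{Pragacz}. Localization over a flag manifold is the method of B\'erczi--Szenes \cite{BS} and Feh\'er--Rim\'anyi \cite{FR}. The multiple point spaces are those of Marar--Mond \cite{MM} and Kleiman \cite{Kleiman}, and for recognition of plane-to-plane germs by their Jacobian see Kabata \cite{Kabata}. Recently Pissolato \cite{Pissolato} has studied $\A$-types of curves by interpolation and by rank conditions on Taylor coefficients. The contribution here is to show that one slice and these elementary invariants suffice for the lists of \cite{SO}.

\section{Thom polynomials in $\A$-classification}

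\subsection{Equivariant classes}

Let $J=J^r(m,n)$, with $r$ large, be the space of polynomial maps $(\C^m,0)\to(\C^n,0)$ of degree $\le r$. We identify a type $\eta$ with its orbit in $J$, so that
$$Tp_\A(\eta)=[\overline\eta]\in H^*_{GL_m\times GL_n}(J)=\Z[c,c'].$$
Let $\alpha_1,\dots,\alpha_m$ and $\beta_1,\dots,\beta_n$ be the Chern roots of the source and the target. The coefficient of the monomial with exponents $(i_1,\dots,i_m)$ in the $j$-th component has \emph{weight} $\beta_j-\sum i_k\alpha_k$.

We use the following standard properties of the class $[Z]$ of an invariant subvariety of a representation (see \cite{AF}).

\begin{itemize}
\item[(E1)] Classes pull back under transverse equivariant maps. A reduced complete intersection of weighted homogeneous equations has as its class the product of their weights. If $Z$ lies in an invariant linear subspace $L$, then $[Z]$ is $[L]$ times the class of $Z$ in $L$.
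\item[(E2)] If a subtorus fixes a point outside $Z$, then $[Z]$ restricts to zero on that subtorus.
\item[(E3)] Let $B$ be a Borel subgroup of a connected reductive group $K$. Let $Y$ be an irreducible closed $B$-stable subvariety of a representation of $K$, and suppose that $K\times_BY\to KY$ is generically injective. Then $KY$ is closed and irreducible of dimension $\dim Y+\dim K/B$. By localization on $K/B$, the class $[KY]$ is the sum of the Weyl group translates of $[Y]/e$, where $e$ is the product of the tangent weights of $K/B$ at the base point.
\item[(E4)] For $m=n\ge2$, the jets of corank $\ge2$ form an irreducible variety of codimension $4$ with class $\Delta:=\cb_2^2-\cb_1\cb_3$ (Thom--Porteous formula).
\end{itemize}

\subsection{$\A$-classification and the main result}

The first three columns of Tables \ref{t22}, \ref{t23} and \ref{t33} are due to Rieger \cite{Rieger}, to Mond \cite{Mond}, and to Marar--Tari and Hawes \cite{MT,Hawes}, respectively. From these works we use only the following: \emph{each listed germ is finitely determined, and its orbit has the stated codimension in $J$}. As in \cite{SO}, $P_3$ stands for the union of the orbits with general modulus $c$.

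To state the result, put $\nu=\prod_i(\cb_1-\alpha_i)=\cb_1^m-c_1\cb_1^{m-1}+\cdots+(-1)^mc_m$ and
\begin{gather*}
\tau_0=1,\qquad \tau_1=\cb_1,\qquad \tau_2=\cb_1^2+\cb_2,\qquad \tau_3=\cb_1^3+3\cb_1\cb_2+2\cb_3,\\
\tau_4=\cb_1^4+6\cb_1^2\cb_2+2\cb_2^2+9\cb_1\cb_3+6\cb_4 .
\end{gather*}
For $(m,n)=(2,3)$, let $\langle\ \rangle:\Z[c,c'][t]\to\Z[c,c']$ be the $\Z[c,c']$-linear map with $\langle t^i\rangle=\cb_{i+2}$, and put
$$\sigma=\cb_1-c_1+t,\qquad \kappa=\cb_2-c_2,\qquad b=\sigma(\cb_1+3t)-\kappa,\qquad h=\cb_2+\cb_1t+2t^2 .$$

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}\hline
Type & codim & Normal form & Thom polynomial\\ \hline\hline
Regular ($A_0$) & 0 & $(x,y)$ & $\tau_0$\\
Fold ($A_1$) & 1 & $(x,y^2)$ & $\tau_1$\\
Cusp ($A_2$) & 2 & $(x,xy+y^3)$ & $\tau_2$\\
Swallowtail ($A_3$) & 3 & $(x,xy+y^4)$ & $\tau_3$\\
Butterfly ($A_4$) & 4 & $(x,xy+y^5+y^7)$ & $\tau_4$\\
Lips/Beaks & 3 & $(x,y^3+x^2y)$ & $\cb_1\nu$\\
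Goose & 4 & $(x,y^3+x^3y)$ & $2\cb_1(\cb_1-c_1)\nu$\\
Gulls & 4 & $(x,xy^2+y^4+y^5)$ & $(\cb_1^2+2\cb_2)\nu-4\Delta$\\
Sharksfin & 4 & $(x^2+y^3,x^3+y^2)$ & $\Delta$\\ \hline
\end{tabular}\vspace{6pt}
\caption{Map-germs $\C^2\to\C^2$.}\label{t22}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}\hline
Type & codim & Normal form & Thom polynomial\\ \hline\hline
Immersion & 0 & $(x,y,0)$ & $1$\\
$S_0$ & 2 & $(x,y^2,xy)$ & $\langle1\rangle$\\
$S_1=B_1$ & 3 & $(x,y^2,y^3+x^2y)$ & $\langle\sigma\rangle$\\
$S_2$ & 4 & $(x,y^2,y^3+x^3y)$ & $\langle\sigma^2-c_1\sigma+\kappa\rangle$\\
$S_3$ & 5 & $(x,y^2,y^3+x^4y)$ & $\langle\sigma^3+(3\sigma-2c_1)(\kappa-c_1\sigma)-2c_2\sigma\rangle$\\
$B_2$ & 4 & $(x,y^2,x^2y+y^5)$ & $\langle b\rangle$\\
$B_3$ & 5 & $(x,y^2,x^2y+y^7)$ & $\langle 2(\sigma+2t)\,b\rangle$\\
$C_3$ & 5 & $(x,y^2,xy^3+x^3y)$ & $\langle(\cb_1-2c_1)\,b\rangle$\\
$H_2$ & 4 & $(x,y^3,xy+y^5)$ & $\langle h\rangle$\\
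$H_3$ & 5 & $(x,y^3,xy+y^8)$ & $\langle(2\cb_1-c_1+9t)\,h\rangle$\\
$P_3$ & 5 & $(x,xy+y^3,xy^2+cy^4)$ & $\langle(\sigma+t)\,h\rangle$\\ \hline
\end{tabular}\vspace{6pt}
\caption{Map-germs $\C^2\to\C^3$.}\label{t23}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|l|}\hline
Type & codim & Normal form & Thom polynomial\\ \hline\hline
$A_0$ & 0 & $(x_1,x_2,y)$ & $\tau_0$\\
$A_1$ & 1 & $(x_1,x_2,y^2)$ & $\tau_1$\\
$A_2$ & 2 & $(x_1,x_2,x_2y+y^3)$ & $\tau_2$\\
$A_3$ & 3 & $(x_1,x_2,x_2y+x_1y^2+y^4)$ & $\tau_3$\\
$A_4$ & 4 & $(x_1,x_2,x_2y+x_1y^2+y^5)$ & $\tau_4$\\
$C$ & 4 & $(x_1,x_2,y^3+(x_1^2+x_2^2)y)$ & $\cb_1\nu-2\Delta$\\
$D$ & 4 & $(x_1,x_2,x_2y+y^4+x_1^2y^2)$ & $(2\cb_1-c_1)\tau_3-2\Delta$\\
$I_{2,2}$ & 4 & $(x_1,x_2y,x_2^2+y^2+x_1x_2)$ & $\Delta$\\ \hline
\end{tabular}\vspace{6pt}
\caption{Map-germs $\C^3\to\C^3$.}\label{t33}
\end{table}

\begin{thm}\label{main}
For every type $\eta$ in Tables \ref{t22}, \ref{t23} and \ref{t33}, the last column gives $Tp_\A(\eta)$.
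\end{thm}

The types of codimension $0$ are trivial. Sharksfin and $I_{2,2}$ have corank $2$ and codimension $4$, so their class is $\Delta$ by (E4). The remaining types have corank one, and they occupy the rest of this section.

\subsection{The slice}

Use source coordinates $(x,y)\in\C^{m-1}\times\C$. Let $W\subset J$ be the space of maps
$$f=(x,\,a(x,y)),\qquad a=\sum a_{ij}x^iy^j,\quad a_{ij}\in\C^{n-m+1},$$
regarded as a vector space with origin $(x,0)$. It is stable under the torus $\T$ of diagonal transformations that act in the same way on $x$ in the source and in the target. Restriction to $\T$ is the substitution
$$\rho:\qquad \alpha=(u_1,\dots,u_{m-1},v),\qquad \beta=(u_1,\dots,u_{m-1},w_1,\dots,w_{n-m+1}).$$
We put $t=-v$, so that $\rho(1+\cb_1+\cdots)=\prod_j(1+w_j)/(1-t)$. In formulae for weights on $W$, we write $c_i,\cb_j$ for their images under $\rho$.

\begin{lem}\label{slice}
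Let $\eta$ be one of our types of corank one. Let $V\subset W$ be an irreducible closed subvariety containing $\eta\cap W$, whose codimension in $W$ is that of $\eta$ in $J$. Then $V=\overline\eta\cap W$ and $\rho(Tp_\A(\eta))=[V]$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the group of $r$-jets of source diffeomorphisms $\phi=(g(x,y),y)$. The map $(\phi,f)\mapsto f\circ\phi=(g,a\circ\phi)$ is an isomorphism from $\Gamma\times W$ onto the open subset of $J$ where $\partial g/\partial x(0)$ is invertible. It identifies the part of $\overline\eta$ in this open set with $\Gamma\times\overline{\eta\cap W}$. So $W$ cuts $\overline\eta$ transversally along $\overline{\eta\cap W}$. This set is nonempty and has the codimension of $V$, hence equals $V$. Now apply (E1).
\end{proof}

\begin{lem}\label{kernel}
For $(m,n)=(2,3)$, $\rho$ is injective in degrees $\le5$. For $m=n=2,3$, its kernel in degrees $\le4$ is $\Z\Delta$.
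\end{lem}

\begin{proof}
A polynomial killed by $\rho$ for $m=2$ is divisible by $\beta_1-\alpha_1$, hence by the resultant $\prod(\beta_j-\alpha_i)$. This has degree $6$ if $n=3$, and equals $\Delta$ if $n=2$.

Let $m=n=3$. Then $\rho(\cb_i)=\delta t^{i-1}$ with $\delta=w_1-v$. Write an element of the kernel of degree $\le4$ in the generators $c_1,c_2,c_3,\cb_1,\cb_2,\cb_3$. Setting $\delta=0$ shows that it has no monomial in the $c_i$ alone. Since $c_3\cb_1=-\cb_4-c_1\cb_3-c_2\cb_2$, it is therefore a polynomial in $c_1,c_2,\cb_1,\dots,\cb_4$. Now $\rho$ sends monomials in these classes to monomials in the independent variables $c_1,c_2,\delta,t$. In degrees $\le4$, the only two with the same image are $\cb_2^2$ and $\cb_1\cb_3$.
\end{proof}

To find $V$, we compute an invariant of the normal form and write down what it imposes on the $a_{ij}$. Let $(\Ost,\m)$ be the local ring of the source. For $f=(x,a)$ put
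$$Q=\Ost/(x,a),\qquad R=\Ost/(a_y),\qquad\text{and, if $m=n$,}\quad R'=\Ost/(a_y,a_{yy}).$$
If $(m,n)=(2,3)$, divide $a$ by $y^k-s_{k-1}y^{k-1}-\dots-s_0$, and equate to zero the coefficients of $y,\dots,y^{k-1}$ in the remainder. These $2k-2$ equations in $(x,s_0,\dots,s_{k-1})$ define the \emph{$k$-tuple point space} $M_k$, a germ of a scheme at the origin.

\begin{lem}\label{inv}
Up to isomorphism, $Q$, $R$, $R'$ and the complete local ring of $M_k$ depend only on the $\A$-type of $f$.
\end{lem}

\begin{proof}
The ideal defining $Q$ is generated by the components of $f$, and that defining $R$ by the maximal minors of $df$. The ideal defining $R'$ is generated by the maximal minors of $d(f,\det df)$, and it does not change when $\det df$ is multiplied by a unit.

Let $\Lambda$ be a local Artin $\C$-algebra. To a $\Lambda$-valued point $(\xi,s)$ of $M_k$ attach the ideal $I=(x-\xi,\ y^k-\sum s_iy^i)$ of $\Lambda[[x,y]]$. Its quotient is $\Lambda$-free of rank $k$, and modulo $I$ each component of $f$ is congruent to an element of $\m_\Lambda$. Conversely, if an ideal has these two properties, then $1,y,\dots,y^{k-1}$ is a basis of its quotient by Nakayama's lemma, so the ideal comes from a unique $(\xi,s)$. The two properties do not depend on coordinates, and the $\Lambda$-valued points determine the complete local ring.
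\end{proof}

\subsection{Map-germs $\C^m\to\C^m$}\label{equi}

Here $a$ is scalar. With $\delta=w_1-v$ we have $\cb_i=\delta t^{i-1}$ on $W$, and $a_{0j}$ has weight $\delta+(j-1)t$. In each case below, $V$ is a linear space or an irreducible quadric in a linear space. It has the codimension of $\eta$, and it contains $\eta\cap W$ by Lemma \ref{inv}. So Lemma \ref{slice} applies.

\case{$A_k$.} Since $\dim Q=k+1$, the equations are $a_{01}=\dots=a_{0k}=0$, and
$$[V]=\delta(\delta+t)\cdots(\delta+(k-1)t).$$
This is $\rho(\tau_k)$ for $k\le4$.

\case{Lips/Beaks and $C$.} The ring $R$ has embedding dimension $m$, that is, $a_y\in\m^2$. These are $m+1$ linear equations, of weights $\delta$ and $\delta-\alpha_i$. So $[V]=\cb_1\nu$.

\case{Goose.} The ring $R$ is that of a plane cusp. So $a_y\in\m^2$, and its quadratic part is degenerate: $a_{12}^2-3a_{21}a_{03}=0$. This equation has weight $2(\delta-c_1)$, and $[V]=2\cb_1(\cb_1-c_1)\nu$.

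\case{Gulls.} Again $a_y\in\m^2$, and $\dim Q=4$ adds the equation $a_{03}=0$. So $[V]=\delta\nu(\delta+2t)=(\cb_1^2+2\cb_2)\nu$.

\case{$D$.} Here $\dim Q=4$ and $R'$ has embedding dimension $2$. So to the equations of $A_3$ we add $\det\bigl(\partial(a_y,a_{yy})/\partial(x_1,x_2)\bigr)(0)=0$, of weight $2\delta-c_1$. Thus $[V]=(2\cb_1-c_1)\tau_3$.

\medskip
By Lemma \ref{kernel}, this settles codimension $\le3$. In codimension $4$ it gives $Tp_\A(\eta)=P+\lambda\Delta$, where $P$ is the polynomial just found and $\lambda\in\Z$. To find $\lambda$, evaluate at
\begin{equation}\label{test}
(\alpha;\beta)=(1,1;\,2,2)\quad(m=2),\qquad (\alpha;\beta)=(1,1,1;\,1,2,2)\quad(m=3).
\end{equation}
There $c_1=m$, $(\cb_1,\cb_2,\cb_3,\cb_4)=(2,-1,0,1)$ and $\nu=\Delta=1$. We claim that the values are as follows.
$$\begin{array}{c|ccccc}
 & A_4 & \text{Goose} & \text{Gulls} & C & D\\ \hline
P & 0&0&2&2&2\\
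Tp_\A(\eta) & 0&0&-2&0&0
\end{array}$$
This gives $\lambda=0,0,-4,-2,-2$, as in Tables \ref{t22} and \ref{t33}. The first row is a substitution, so it remains to justify the second.

The zeros follow from (E2). For $m=3$, the subtorus \eqref{test} fixes the normal form of $I_{2,2}$. Its orbit has codimension $4$, so it misses the closure of any other orbit of codimension $4$. For $m=2$, the subtorus fixes $(x^2,y^2)$. This germ has a local algebra of dimension $4$ and a Morse Jacobian $4xy$, so it is a limit neither of Butterflies nor of Geese.

For Gulls, let $I=(x,y^2)=(x)+\m^2$ and
$$Y=\{(f_1,f_2)\in J\mid f_1\in I,\ f_2\in I^2\}.$$
This is a linear space of codimension $6$ containing the normal form. It is stable under coordinate changes with identity linear part, and under the Borel subgroup of $K=GL_2\times GL_2$ that preserves the source line $x=0$ and the first target axis. For general $f\in Y$ these lines are the kernel and the image of $df(0)$, so (E3) applies. Thus $KY$ is an irreducible $\A$-invariant variety of codimension $4$, and it is the closure of Gulls. Its class is the sum of the four expressions obtained from
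$$\frac{(\beta_1-v)(\beta_2-v)(\beta_2-2v)(\beta_2-3v)(\beta_2-u)(\beta_2-u-v)}{(u-v)(\beta_2-\beta_1)}$$
by permuting the source roots $u,v$ and the target roots $\beta_1,\beta_2$. For $(\beta_1,\beta_2)=(2v,2u)$ two of them vanish, and the others add up to
$$uv(2u-v)(2u-3v)+uv(2v-u)(2v-3u).$$
At $u=v=1$ this equals $-2$, as claimed.

\subsection{Map-germs $\C^2\to\C^3$}

Now $a=(p,q)$ and $a_{ij}=(p_{ij},q_{ij})$. We write $[\ ,\ ]$ for the determinant of two vectors. Put $u=u_1=c_1+t$ and $z_j=w_j+t$. On $W$ we have
$$z_1+z_2=\cb_1+t,\qquad z_1z_2\,t^i=\cb_{i+2},\qquad \sigma=w_1+w_2-u-3v .$$
All singular germs satisfy $a_{01}=0$, which contributes the factor $z_1z_2=\cb_2$. By Lemmas \ref{slice} and \ref{kernel},
\begin{equation}\label{rule}
[V]=\cb_2F\ \text{ with }F\in\Z[c,c'][t]\quad\Longrightarrow\quad Tp_\A(\eta)=\langle F\rangle .
\end{equation}
For $S_0$ there is no further equation, and $F=1$. We assume $a_{01}=0$ from now on.

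Modulo $y^2-s_1y-s_0$, the coefficients of $y$ in $y^2,y^3,y^4,y^5$ are $s_1$, $s_0+s_1^2$, $2s_0s_1$, $s_0^2$, up to terms of order $\ge3$. Higher powers of $y$ contribute only such terms. So, to second order, the equations of $M_2$ are
\begin{equation}\label{M2}
(a_{11}x+a_{02}s_1+a_{03}s_0)+(a_{21}x^2+a_{13}xs_0+a_{05}s_0^2)+s_1(a_{12}x+2a_{04}s_0+a_{03}s_1)=0 .
\end{equation}
Modulo $y^3-s_2y^2-s_1y-s_0$ we have $y^4\equiv s_1y^2+s_0y$, $y^5\equiv s_0y^2$ and $y^6\equiv0$ to first order. So the tangent space of $M_3$ (when $a_{02}=0$) is given by
\begin{equation}\label{M3}
a_{11}x+a_{03}s_1+a_{04}s_0=0,\qquad a_{12}x+a_{03}s_2+a_{04}s_1+a_{05}s_0=0 .
\end{equation}

\case{$S_1$, $S_2$, $S_3$.} For $S_k$ we have $R\cong\C[x]/(x^{k+1})$, and $R$ is the local algebra of the plane-to-plane germ $a_y$. So $a_y$ has corank one, and by \S\ref{equi} it lies in $\overline{A_k}$. The map $f\mapsto a_y$ is a linear surjection from $\{a_{01}=0\}$ onto $J^{r-1}(2,2)$. We take for $V$ the preimage of $\overline{A_k}$, which is irreducible of codimension $k+2$ in $W$. By (E1), $F$ is $\tau_k$ evaluated at the source roots $u,v$ and the target roots $z_1,z_2$. For these roots the first three quotient Chern classes are
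$$\sigma,\qquad \kappa-c_1\sigma,\qquad -c_1(\kappa-c_1\sigma)-c_2\sigma .$$
Substituting them into $\tau_1,\tau_2,\tau_3$ gives the three entries of Table \ref{t23}.

\case{$H_2$, $P_3$, $H_3$.} Since $\dim Q=3$, we have $a_{02}=0$. This contributes $(z_1+t)(z_2+t)=h$, and settles $H_2$.

For $P_3$, the space $M_2$ has embedding dimension $2$. By \eqref{M2} this adds the irreducible equation $[a_{11},a_{03}]=0$, of weight $\sigma+t$.

The normal form of $H_3$ has $a_{04}=a_{05}=0$, so $M_3$ has a nonzero tangent vector. This adds the vanishing of the $4\times4$ determinant of \eqref{M3}, that is,
$$[a_{11},a_{03}][a_{03},a_{05}]+[a_{03},a_{04}]\bigl([a_{03},a_{12}]-[a_{11},a_{04}]\bigr)=0 .$$
The left side has degree one in $(a_{05},a_{12})$. The coefficients of $q_{05}$ and $p_{12}$ are $p_{03}[a_{11},a_{03}]$ and $-q_{03}[a_{03},a_{04}]$, which are coprime. Hence it is irreducible. Its weight is $(\sigma+t)+(\cb_1+7t)=2\cb_1-c_1+9t$.

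\case{$B_2$, $B_3$, $C_3$.} Here $\dim Q=2$ and $M_2$ has embedding dimension $2$. So $a_{02}\ne0$, and $a_{11},a_{03}$ are multiples of $a_{02}$. After a linear change of $(p,q)$, the germ lies in
$$Y_0=\{a_{01}=0,\ q_{11}=q_{02}=q_{03}=0\}$$
and has $p_{02}\ne0$. Eliminate $s_1$ by the first component of \eqref{M2}, and multiply the second by $p_{02}$. Then $M_2$ becomes a plane curve $e_0x^2+e_1xs_0+e_2s_0^2+\dots=0$, where
$$e_0=p_{02}q_{21}-p_{11}q_{12},\quad e_1=p_{02}q_{13}-p_{03}q_{12}-2p_{11}q_{04},\quad e_2=p_{02}q_{05}-2p_{03}q_{04}.$$
Likewise, eliminating $y$ by $p_y=0$ gives $R\cong\C\{x\}/(e_0x^2+\cdots)$. For $B_3$ the curve $M_2$ is the cusp $x^2+s_0^3=0$, and for $C_3$ we have $\dim R=3$. So for $B_2$, $B_3$, $C_3$ the germ lies, respectively, in
$$Y=Y_0,\qquad Y=Y_0\cap\{e_1^2-4e_0e_2=0\},\qquad Y=Y_0\cap\{e_0=0\}.$$
The quadric $e_0$ is irreducible. So is $e_1^2-4e_0e_2$: where $p_{02}\ne0$, the $e_i$ can replace $q_{21},q_{13},q_{05}$ as coordinates, and modulo $p_{02}$ the polynomial is $(p_{03}q_{12}-2p_{11}q_{04})^2\ne0$.

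Let $K=(\C^*)^2\times GL_2$ act on $W$ by scaling $x,y$ and by linear changes of $(p,q)$. On $Y_0$, adding a multiple of $q$ to $p$ leaves the $e_i$ unchanged, so each $Y$ is stable under a Borel subgroup. A general element determines the line $\C a_{02}$, so (E3) applies with $K/B=\Proj^1$. Thus $V=KY$ is irreducible of codimension $4$, $5$, $5$, respectively, and $[V]=\partial[Y]$, where
$$\partial G=\frac{G(z_1,z_2)-G(z_2,z_1)}{z_2-z_1}.$$
Since $z_2^2=(z_1+z_2)z_2-\cb_2$, we have
$$[Y_0]=\cb_2(z_2-u)(z_2-v)(z_2+2t)=\cb_2(\sigma z_2-\kappa)(z_2+2t),$$
and therefore $\partial[Y_0]=\cb_2\bigl(\sigma(z_1+z_2+2t)-\kappa\bigr)=\cb_2b$. The extra equations for $B_3$ and $C_3$ have weights $2(\sigma+2t)$ and $\sigma-u=\cb_1-2c_1$. These are symmetric in $z_1,z_2$, so they factor out of $\partial$.

In every case \eqref{rule} gives the entry of Table \ref{t23}, and Theorem \ref{main} is proved. \qed

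\section{Comparison with earlier formulae}

\subsection{Expansion in Chern classes}

Most entries of \cite[Tables 4--6]{SO} are written in monomials in $c_i,c'_j$. To pass to that form, substitute
\begin{align*}
\cb_1&=c'_1-c_1,\qquad \cb_2=c_1^2-c_2-c_1c'_1+c'_2,\\
\cb_3&=-c_1^3+2c_1c_2-c_3+c_1^2c'_1-c_2c'_1-c_1c'_2+c'_3,\\
\Delta&=(c'_2-c_2)^2+(c'_1-c_1)(c_2c'_1-c_1c'_2+c_3-c'_3),
\end{align*}
with $c_3=0$ if $m=2$ and $c'_3=0$ if $n=2$. This gives the printed polynomials of Lips/Beaks, $C$ and $D$. Those of $A_k$, Sharksfin, $I_{2,2}$, $S_0$ and $H_2$ are printed in the $\cb_i$, and agree with ours as they stand.

The map $\langle\ \rangle$ kills the multiples of $t^2+c_1t+c_2$, because $c'_j=0$ for $j\ge4$. If $F_0+F_1t$ is the remainder of $F$, then $\langle F\rangle=F_0\cb_2+F_1\cb_3$. Table \ref{rem} lists the remainders. Multiplying out gives the remaining entries of \cite[Table 5]{SO}, with $Tp_\A(C_3)=(c'_1-3c_1)\,Tp_\A(B_2)$.

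\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|c|l|l|}\hline
Type & $F_0$ & $F_1$\\ \hline\hline
$S_1$ & $c'_1-2c_1$ & $1$\\ \hline
$S_2$ & $7c_1^2-3c_2-6c_1c'_1+{c'_1}^2+c'_2$ & $2c'_1-6c_1$\\ \hline
$B_2$ & $c_1^2-c_2-2c_1c'_1+{c'_1}^2-c'_2$ & $4c'_1-10c_1$\\ \hline
$S_3$ & $-32c_1^3+30c_1c_2+37c_1^2c'_1-11c_2c'_1$ & $39c_1^2-9c_2-24c_1c'_1+3{c'_1}^2+3c'_2$\\
 & $\quad-12c_1{c'_1}^2+{c'_1}^3-8c_1c'_2+3c'_1c'_2$ & \\ \hline
$B_3$ & $-4c_1^3+64c_1c_2+10c_1^2c'_1-26c_2c'_1$ & $106c_1^2-6c_2-72c_1c'_1+14{c'_1}^2-6c'_2$\\
 & $\quad-8c_1{c'_1}^2+2{c'_1}^3+4c_1c'_2-2c'_1c'_2$ & \\ \hline
$H_3$ & $-3c_1^3+36c_1c_2+5c_1^2c'_1-15c_2c'_1$ & $45c_1^2-27c_2-27c_1c'_1+2{c'_1}^2+9c'_2$\\
 & $\quad-2c_1{c'_1}^2-3c_1c'_2+2c'_1c'_2$ & \\ \hline
$P_3$ & $-2c_1^3+12c_1c_2+3c_1^2c'_1-5c_2c'_1$ & $14c_1^2-6c_2-9c_1c'_1+{c'_1}^2+2c'_2$\\
 & $\quad-c_1{c'_1}^2-2c_1c'_2+c'_1c'_2$ & \\ \hline
\end{tabular}\vspace{6pt}
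\caption{$Tp_\A(\eta)=F_0\cb_2+F_1\cb_3$ for $\C^2\to\C^3$.}\label{rem}
\end{table}

\begin{rem}[\textbf{Goose and Gulls}]
Theorem \ref{main} gives
\begin{align*}
Tp_\A(\mathrm{Goose})={}&8c_1^4+4c_1^2c_2-24c_1^3c'_1-6c_1c_2c'_1+26c_1^2{c'_1}^2+2c_2{c'_1}^2-12c_1{c'_1}^3+2{c'_1}^4,\\
Tp_\A(\mathrm{Gulls})={}&6c_1^4-c_1^2c_2-6c_2^2-17c_1^3c'_1+6c_1c_2c'_1+17c_1^2{c'_1}^2-5c_2{c'_1}^2\\
&-7c_1{c'_1}^3+{c'_1}^4+10c_2c'_2-2c_1c'_1c'_2+2{c'_1}^2c'_2-4{c'_2}^2 .
\end{align*}
The polynomials printed in \cite[Table 4]{SO} are instead
\begin{equation}\label{printed}
\Pi_{\mathrm{Gulls}}=Tp_\A(\mathrm{Gulls})+2\Delta,\qquad \Pi_{\mathrm{Goose}}=Tp_\A(\mathrm{Goose})-\Pi_{\mathrm{Gulls}} .
\end{equation}
The failure of $\Pi_{\mathrm{Goose}}$ can be seen without our theorem. The germ $(x,xy^2+y^4)$ has a Morse Jacobian, so it is not a limit of Geese. By (E2), the Goose polynomial must vanish at its weights, $(c_1,c_2,c'_1,c'_2)=(3,2,6,8)$. But $\Pi_{\mathrm{Goose}}$ takes the value $-6$ there.

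As for $\Pi_{\mathrm{Gulls}}$, it is what one gets by imposing the value $0$ rather than $-2$ at \eqref{test}, as if the $2$-jet $(x^2,y^2)$ of Sharksfin lay outside the closure of Gulls. In fact $(y^2,x^2)$ belongs to the space $Y$ of \S\ref{equi}.
\end{rem}

\subsection{Counting singular projections}\label{count}

Let $X\subset\Proj^3$ be a generic surface of degree $d$ with ordinary singularities, having a double curve of degree $\epsilon_0$, $T$ triple points and $C$ crosscaps. In \cite[\S3.2]{SO}, the cusps of Gauss of $X$ are counted by integrating the Gulls polynomial over a family of projections of $X$. Over the same family, $\Delta$ integrates to $C$. By \eqref{printed}, the number found there should be lowered by $2C$, to
$$2d(d-2)(11d-24)+(184-66d)\,\epsilon_0+66\,T-27\,C .$$
These are exactly the terms in $d,\epsilon_0,T,C$ of the formula for this number (denoted $\beta'$) in the Addition to Cayley's memoir \cite{Cayley}. This is an independent check on the corrected polynomial. For smooth surfaces the count is unchanged.

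\end{document}
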